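\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathcal{U}}
\newcommand{\Nrv}{\mathcal{N}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\Cg}{\mathsf{C}}
\newcommand{\Zg}{\mathsf{Z}}
\newcommand{\Bg}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dHI}{d_{HI}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\Sing}{Sing}
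\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\im}{im}

\title{A Sharp Approximate Nerve Theorem for Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Approximate Nerve Theorem of Govc and Skraba compares the persistent homology of a one-parameter filtration, over a field, with that of the nerve of an almost acyclic cover. We prove such a theorem for homotopy types, in any number $m$ of parameters, and find its exact constant. Suppose that each non-empty intersection of cover elements can be contracted after a shift by $\delta$, and that the nerve has dimension $D$. Then the homotopy interleaving distance between the space and the nerve is at most $\max(d,1+d/2)\,\delta$, where $d=D+m-1$. This is optimal for every $D$ and $m$. For homology we obtain a bound that is independent of $m$ and of the coefficients, and we lower the original constant $2(Q+1)\eps$ to its optimal value $\max(2Q,1)\eps$. Finally, we show that the dimension of the space, which controls the error in homology, does not control it in homotopy.
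\end{abstract}

\maketitle

\section{Introduction}

A space that is glued together from contractible pieces is determined, up to homotopy, by the pattern in which the pieces meet.

\begin{theorem}[Nerve Theorem, see \cite{Hatcher,BKRR}]\label{thm:classical}
If a CW complex $X$ is covered by subcomplexes whose non-empty finite intersections are contractible, then $X$ is homotopy equivalent to the nerve $\Nrv$ of the cover.
\end{theorem}

In topological data analysis the space and the cover depend on parameters, and the intersections may have short-lived holes. Govc and Skraba \cite{GS} showed that the homological form of Theorem~\ref{thm:classical} is robust to such holes. Write $D=\dim\Nrv$, $\Delta=\dim X$ and $Q=\min(D,\Delta)$. If the persistent homology of every non-empty intersection is $\eps$-interleaved with that of a point, then $\Hg_*(X)$ and $\Hg_*(\Nrv)$ are $2(Q+1)\eps$-interleaved. Cavanna and Sheehy \cite{CS} assume that a shift by $\delta$ kills the reduced homology of each intersection, so that $\delta$ corresponds to $2\eps$, and obtain the tight bound $(n+1)\delta$ in degree $n$. Torras and Pennig \cite{TP} prove a version for multinerves, assuming compatible acyclic carriers. These results concern homology over a field and a single parameter. For several parameters, it is noted in \cite{GS} that the argument there yields only the weaker constant $(4D+2)\eps$.

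Less is known about homotopy types. The natural metric is the homotopy interleaving distance $\dHI$ of Blumberg and Lesnick \cite{BL}. It dominates the interleaving distance of every functorial homotopy invariant, and bounding it requires strictly commuting diagrams. With one parameter, Lanari and Scoccola \cite{LS} rectify homotopy commutative interleavings at the cost of a factor $2$, but they show that there is no such rectification for several parameters. Guzeev and Tanaka \cite{GT} prove an approximate version of the closely related Quillen--McCord theorem. It gives a homotopy commutative interleaving, with a constant proportional to the number of elements of the target poset.

We call a filtered cover \emph{$\delta$-good} if the inclusion of each non-empty intersection into its $\delta$-shift is null-homotopic. This condition is mentioned in \cite{CS}, but not pursued there. No compatibility between the null-homotopies is assumed. Our main result is the following.

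\begin{result}\label{res:main}
Let $\Cov$ be a $\delta$-good cover of an $\RR^m$-filtered complex $X$, with nerve of dimension $D$. Then
\[
\dHI(X,\Nrv)\leq\max\left(d,\,1+\frac d2\right)\delta,\qquad\text{where } d=D+m-1.
\]
For every $D\geq0$ and $m\geq1$, this constant is the smallest possible.
\end{result}

Thus the constant is $D+m-1$ as soon as $D+m\geq3$. In homology, the dependence on $m$ disappears.

\begin{result}\label{res:homology}
Suppose only that the shift by $\delta$ kills the reduced homology of each intersection. Then, for any number of parameters and any coefficient group, $\Hg_n(X)$ and $\Hg_n(\Nrv)$ are $\min(n+1,D+1,\Delta)\delta$-interleaved. In the setting of \cite{GS}, the constant $2(Q+1)\eps$ can be replaced by $\max(2Q,1)\eps$, and by nothing smaller.
\end{result}

In view of this, one would like to replace $D$ by $\Delta$ in Result~\ref{res:main}. We show that this is impossible, with any constant: there are $1$-good covers of finite three-dimensional complexes for which $\dHI(X,\Nrv)$ is arbitrarily large. Our examples also show that the factor $2$ of \cite{LS} is optimal. The lower bound given there is $3/2$.

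The upper bound in Result~\ref{res:main} has two ingredients. With one parameter, we strictly interleave the whole diagram of intersections with a diagram of contractible spaces (Section~\ref{sec:local}). We then recover an $m$-parameter filtration from its restrictions to diagonal lines (Section~\ref{sec:lines}). These lines form a space of dimension $m-1$, which behaves like an extra factor of the nerve. Result~\ref{res:homology} comes from truncating the intersections one degree at a time (Section~\ref{sec:trunc}). The theorems are assembled in Section~\ref{sec:thms}, and the examples are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological preliminaries}
We give $\RR^m$ the product order. For $a\in\RR^m$ and $s\in\RR$ we write $a+s$ for $a+(s,\ldots,s)$, and $\lfloor a\rfloor$ is taken coordinatewise.

\begin{definition}
An \emph{$\RR^m$-filtered complex} is a CW complex $X$ which is the union of an increasing family of subcomplexes $X^a$, $a\in\RR^m$. A \emph{filtered cover} $\Cov=(U_i)_{i\in\Lambda}$ consists of increasing families of subcomplexes $U_i^a$ such that $X^a=\bigcup_iU_i^a$ for all $a$, and such that for each $i$ some $U_i^a$ is empty. For finite non-empty $I\subseteq\Lambda$ put $U_I^a=\bigcap_{i\in I}U_i^a$. The \emph{nerve} $\Nrv$ is the filtered simplicial complex with $\Nrv^a=\{I\mid U_I^a\neq\emptyset\}$.
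\end{definition}

We make no finiteness or tameness assumptions. A filtration indexed by $\ZZ^m$ is extended to $\RR^m$ by $X^a=X^{\lfloor a\rfloor}$. We pass between topological spaces and simplicial sets by means of $\Sing$ and geometric realization, and call both spaces. For a space $Y$, we let $\supp Y$ be a point if $Y\neq\emptyset$ and empty otherwise. The standard $k$-simplex is denoted by $\triangle^k$.

\subsection{Interleavings}
Let $Z,Z'$ be functors on $\RR^m$, and write $t^s:Z(a)\to Z(a+s)$ for the structure maps. An \emph{$(\alpha,\beta)$-interleaving} is a pair of natural maps $Z(a)\to Z'(a+\alpha)$ and $Z'(a)\to Z(a+\beta)$ whose two composites are $t^{\alpha+\beta}$. An $\eta$-interleaving is an $(\eta,\eta)$-interleaving. Either constant may be increased, and interleavings compose, with the constants adding. For functors on $F\times\RR^m$, where $F$ is a poset, we also require naturality in $F$.

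Two diagrams of spaces are \emph{weakly equivalent} if they are joined by a zigzag of objectwise weak equivalences. They are \emph{$(\alpha,\beta)$-homotopy interleaved} if they are weakly equivalent to $(\alpha,\beta)$-interleaved diagrams. The distance $\dHI$ is the infimum of all $\eta$ for which they are $(\eta,\eta)$-homotopy interleaved. For every $m$, homotopy interleavings compose, with the constants adding \cite[Section 2.2]{LS}. In particular, $\dHI$ satisfies the triangle inequality.

\subsection{Homotopy colimits}
We use the Bousfield--Kan homotopy colimit \cite[Chapters 18--19]{Hirschhorn}. It takes objectwise weak equivalences to weak equivalences and objectwise $k$-connected maps to $k$-connected maps, and over a product of posets it can be computed one factor at a time. The \emph{cofinality theorem} states that if $p:G\to G'$ is a monotone map of posets and $\{e\mid z\leq p(e)\}$ is contractible for each $z\in G'$, then $\hocolim_GZp\to\hocolim_{G'}Z$ is a weak equivalence for every diagram $Z$.

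Order the simplices of $\Nrv$ by reverse inclusion. The standard proof of Theorem~\ref{thm:classical} (see \cite[Section 4.G]{Hatcher} and \cite{BKRR}) rests on the weak equivalences
\begin{equation}\label{eq:blowup}
\hocolim_{I\in\Nrv}U_I^a\simeq X^a\qquad\text{and}\qquad\hocolim_{I\in\Nrv}\supp U_I^a\simeq\Nrv^a,
\end{equation}
which hold for every filtered cover and are natural in $a$.

\section{$\delta$-Good Covers}\label{sec:covers}

\begin{definition}
A filtered cover is \emph{$\delta$-good} if $U_I^a\to U_I^{a+\delta}$ is null-homotopic whenever $U_I^a\neq\emptyset$. It is \emph{homologically $\delta$-good}, for a fixed abelian group of coefficients, if these inclusions are zero on reduced homology.
\end{definition}

The second condition is the one used in \cite{CS}, and it follows from the first. In \cite{GS}, filtrations are indexed by $\ZZ$, the coefficients form a field, and a cover is \emph{$\eps$-acyclic} if each $\Hg_*(U_I)$, $I\in\Nrv$, is $\eps$-interleaved with the homology of a point that is born at some integer time.

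\begin{lemma}\label{lem:acyclic}
An $\eps$-acyclic cover is homologically $2\eps$-good.
\end{lemma}

\begin{proof}
In positive degrees $t^{2\eps}$ factors through $0$. In degree $0$ it has rank at most one. Since distinct components have independent classes, all components of $U_I^a$ lie in one component of $U_I^{a+2\eps}$.
\end{proof}

\section{Approximating the Intersections}\label{sec:local}

In this section there is one parameter. The difficulty is that the null-homotopies of different intersections, or of one intersection at different times, are unrelated. We deal with this by tilting the time axis along the indexing poset and sampling it at $\delta\ZZ$. Every non-identity arrow is then long enough to contain a null-homotopy, and arbitrary choices become strictly compatible.

\begin{proposition}\label{prop:local}
Let $\delta>0$, and let $F$ be a poset with a function $j:F\to\{0,\ldots,d\}$ such that $e<e'$ implies $j(e)<j(e')$. Let $U$ be a diagram of Kan complexes on $F\times\RR$. Suppose there is a function $b:F\to\RR$ such that $U(e,r)\neq\emptyset$ exactly when $r\geq b(e)$, and that $U(e,r)\to U(e,r+\delta)$ is null-homotopic for these $r$.

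Then, for each $c\in[0,\delta]$, the diagram $U$ is $(2\delta-c,\,d\delta+c)$-interleaved with a diagram $V$ such that $V(e,r)$ is weakly contractible for $r\geq b(e)$ and empty otherwise.
\end{proposition}

\begin{proof}
The set $A=\{(e,r)\mid r\geq b(e)\}$ is upward closed, so $b$ reverses the order. Define the tilted diagram by
\[
Y(e,r)=\begin{cases}U(e,r+j(e)\delta);&(e,r)\in A,\\ \emptyset;&\text{otherwise.}\end{cases}
\]
The structure maps of $U$ make $Y$ a diagram and give a $(0,d\delta)$-interleaving of $U$ and $Y$. So it suffices to construct $V$ together with a $(2\delta-c,c)$-interleaving of $Y$ and $V$.

{\bf First step: a section.} Let $S(e,r)$ be the nerve of the poset $\{e'\leq e\mid b(e')\leq r\}$. On $A$ this poset has the greatest element $e$, so $S(e,r)$ is contractible. Off $A$ it is empty. We construct a natural map $g:S\to Y$ one skeleton at a time, in the spirit of the chain maps of \cite{CS}.

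To each chain $\sigma=(e_0<\cdots<e_k)$ we assign a $k$-simplex $g_\sigma$ of $U(e_k,b(e_0)+k\delta)$, whose faces are the images of the simplices assigned to the faces of $\sigma$. For $k=0$ choose any vertex. For $k>0$, since $b(e_1)\leq b(e_0)$, the simplices already chosen define a map $\partial\triangle^k\to U(e_k,b(e_0)+(k-1)\delta)$. After a shift by $\delta$ it is null-homotopic, and so extends over $\triangle^k$. Let $g_\sigma$ be an extension. If $\sigma$ lies in $S(e,r)$, then $e_k\leq e$, $b(e_0)\leq r$ and $k\leq j(e)$. Hence $g_\sigma$ has an image in $Y(e,r)$, and this defines $g$.

{\bf Second step: cones on a grid.} For $x\in A\cap(F\times\delta\ZZ)$, let $K(x)$ be the cone on $Y(x)$, with base inclusion $\iota_x$. Choose any map $h_x:K(x)\to Y(x+\delta)$ with $h_x\iota_x=t^\delta$. At the other points of $F\times\delta\ZZ$ let $K$ be empty.

If $x=(e,r)<x'=(e',r')$ both lie in $A\cap(F\times\delta\ZZ)$, then
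\[
r'+j(e')\delta\geq r+j(e)\delta+\delta.
\]
So a structure map of $U$ provides a map $u_{x,x'}:Y(x+\delta)\to Y(x')$, and we put
\[
K(x<x')=\iota_{x'}\,u_{x,x'}\,h_x.
\]
For $x<x'<x''$ we have $u_{x',x''}h_{x'}\iota_{x'}u_{x,x'}=u_{x',x''}t^\delta u_{x,x'}=u_{x,x''}$, so $K$ is a functor. The identity $h\iota=t^\delta$ shows in the same way that $\iota$ and $h$ are natural. Finally, $\iota_{x+\delta}h_x=K(x<x+\delta)$ by definition. Thus $(\iota,h)$ is a $(0,\delta)$-interleaving of $Y$ and $K$ over $F\times\delta\ZZ$.

{\bf Third step: gluing.} Let $\rho(r)=\delta\lfloor(r+c)/\delta\rfloor-\delta$, so that $r+c-2\delta<\rho(r)\leq r+c-\delta\leq r$. Define the diagram $V$ as the pushout
\[
V(e,r)=S(e,r)\cup_{S(e,\rho(r))}K(e,\rho(r))
\]
along the inclusion and the map $\iota g$. If $\rho(r)<b(e)$, this is $S(e,r)$. Otherwise it is a pushout of weakly contractible spaces along an inclusion. So $V$ has the required values.

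Define $\psi:V(e,r)\to Y(e,r+c)$ by $g$ on $S(e,r)$ and by $h$ on $K(e,\rho(r))$, in each case followed by a structure map. This makes sense because $\rho(r)+\delta\leq r+c$, and the two parts agree because $h\iota g=t^\delta g$. With $r'=r+2\delta-c$ we have $\rho(r')>r$, so we may define
\[
\phi:Y(e,r)\longrightarrow Y(e,\rho(r'))\overset{\iota}\longrightarrow K(e,\rho(r'))\longrightarrow V(e,r').
\]
Both maps are natural, and $\psi\phi=t^{2\delta}$ since $h\iota=t^\delta$. The map $\phi\psi:V(e,r)\to V(e,r+2\delta)$ passes through $K(e,\rho(r)+2\delta)$. On $K(e,\rho(r))$ it is the structure map of $K$, by the second step. On $S(e,r)$ it is the inclusion into $S(e,\rho(r)+2\delta)$ followed by $\iota g$, which in the pushout equals the inclusion into $S(e,r+2\delta)$. Hence $\phi\psi=t^{2\delta}$.
\end{proof}

\section{From Lines to Several Parameters}\label{sec:lines}

Restriction to lines is a familiar way to study multiparameter persistence, see for instance \cite{LW}. It forgets how neighbouring lines are related, so we retain this information in a homotopy colimit.

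The diagonal lines of $\RR^m$ are parametrized by $H=\{x\in\RR^m\mid x_m=0\}$. The hyperplanes $x_i-x_k\in\ZZ$, $i\neq k$, cut $H$ into a polyhedral complex of dimension $m-1$. Its vertices are integral, and each cell lies in a unit cube. Let $G$ be the poset of its closed cells under reverse inclusion. For $e\in G$ and $a\in\RR^m$, put
\[
x_e=\min_{x\in e}x\in\ZZ^m,\qquad h_a(x)=\min_i(a_i-x_i),\qquad\ell_a(e)=\min_{x\in e}h_a(x),
\]
where minima of vectors are taken coordinatewise. Note that $x+h_a(x)$ is the last point below $a$ on the line through $x$. Both $x_e$ and $\ell_a(e)$ are monotone in $e$. Moreover, $\ell_a$ is monotone in $a$, and $\ell_{a+s}=\ell_a+s$.

\begin{lemma}\label{lem:lines}
Let $Z$ be a diagram of spaces on $\RR^m$ which factors through $a\mapsto\lfloor a\rfloor$, and let
\[
\Psi Z(a)=\hocolim_{e\in G}Z(x_e+\ell_a(e)).
\]
Then $\dHI(\Psi Z,Z)\leq1$.
\end{lemma}

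\begin{proof}
Let $p_a(e)=\min_{x\in e}(x+h_a(x))$ and $\Phi Z(a)=\hocolim_eZ(p_a(e))$. Since $x_e\leq x\leq x_e+1$ on $e$, we have
\[
x_e+\ell_a(e)\leq p_a(e)\leq x_e+\ell_{a+1}(e).
\]
Hence the structure maps of $Z$ give a $(0,1)$-interleaving of $\Psi Z$ and $\Phi Z$.

As $p_a(e)\leq a$, there is a natural map $\Phi Z(a)\to Z(a)$. To see that it is a weak equivalence, we apply the cofinality theorem to $\lfloor p_a\rfloor:G\to\{z\in\ZZ^m\mid z\leq a\}$, whose target has the greatest element $\lfloor a\rfloor$. For $z$ in the target, $z\leq p_a(e)$ means that $x_i-x_k\leq a_i-z_k$ for all $i,k$ and all $x\in e$. The maximum of $x_i-x_k$ on $e$ is an integer, so this says that $e$ lies in
\[
\{x\in H\mid x_i-x_k\leq\lfloor a_i\rfloor-z_k\text{ for all }i,k\}.
\]
This set is a convex union of cells, and it contains $z-z_m$. Its poset of cells is therefore contractible.
\end{proof}

\section{Approximating Truncations}\label{sec:trunc}

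We now turn to estimates that do not involve the dimension of the nerve. For a diagram $A$ of non-negatively graded chain complexes indexed by the pairs $(I,a)$, let $\Tot A$ be the total complex of the Mayer--Vietoris double complex $\bigoplus_{|I|=p+1}A_q(I,a)$. The functor $\Tot$ is exact, and it preserves quasi-isomorphisms and interleavings.

Let $\Cg(I,a)$ be the cellular chain complex of $U_I^a$, with boundaries $\Bg_q$ and cycles $\Zg_q$, where by $\Zg_0$ we mean the kernel of the augmentation. For $q\geq0$ consider the quotient complexes
\[
A^q=[\,\Cg_q/\Bg_q\to\Cg_{q-1}\to\cdots\to\Cg_0\,]\qquad\text{and}\qquad\bar A^q=[\,\Cg_q/\Zg_q\to\Cg_{q-1}\to\cdots\to\Cg_0\,],
\]
and put $A^{-1}=\bar A^0$. Then $\Tot\Cg$ computes $\Hg_*(X)$, and $\Tot A^{-1}$ is the chain complex of $\Nrv$. The augmentation $\Cg\to A^{-1}$ induces the canonical map $f:\Hg_*(X)\to\Hg_*(\Nrv)$.

\begin{lemma}\label{lem:chains}
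If $\Cov$ is homologically $\delta$-good, then for all $q\geq-1$ the map $\Hg_*(\Tot A^q)\to\Hg_*(\Nrv)$ is part of a $(0,(q+1)\delta)$-interleaving.
\end{lemma}

\begin{proof}
For $q\geq0$, the kernel of the surjection $A^q\to\bar A^q$ is $\widetilde\Hg_q(U_I)$, which is killed by $t^\delta$. So $t^\delta$ on $A^q$ descends to a chain map $\bar A^q(I,a)\to A^q(I,a+\delta)$, natural in $I$ and $a$. This gives a $(0,\delta)$-interleaving of $A^q$ and $\bar A^q$. The projection $\bar A^q\to A^{q-1}$ is a quasi-isomorphism. Apply $\Hg_*\Tot$ and use induction on $q$.
\end{proof}

In the language of \cite{GS}, each $A^q\to\bar A^q$ is a right interleaving, but of chain complexes. No left interleavings occur, and this is why the projective dimension of the modules plays no role. The same idea works for spaces. For a Kan complex $Y$, let $P_qY$ be its $q$-th Moore--Postnikov section, that is, the image of $Y$ in $\cosk_qY$ (see \cite[Chapter VI]{GJ}). Put $P_{-1}Y=\supp Y$.

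\begin{lemma}\label{lem:postnikov}
Let $q\geq0$. Suppose that every $U_I^a\to U_I^{a+\delta}$ is trivial on $\pi_q$, for all base points. Then $\hocolim_IP_qU_I$ and $\hocolim_IP_{q-1}U_I$ are $(0,\delta)$-homotopy interleaved.
\end{lemma}

\begin{proof}
A $k$-simplex of $\cosk_qY$ is a map $\sk_q\triangle^k\to Y$. It lies in $P_qY$ exactly when it extends over $\triangle^k$, that is, when it is null-homotopic. Since $\sk_q\triangle^k$ is homotopy equivalent to a wedge of $q$-spheres, $t^\delta$ maps $\cosk_qU_I^a$ into $P_qU_I^{a+\delta}$. Hence the inclusion $P_qU_I\subseteq\cosk_qU_I$ is part of a $(0,\delta)$-interleaving, natural in $I$.

For $q\geq1$, the inclusion $\sk_{q-1}\triangle^k\to\sk_q\triangle^k$ is null-homotopic, so restriction defines a natural map $\cosk_qY\to P_{q-1}Y$. For $q=0$ there is a unique such map. It is a weak equivalence, because $Y$ maps to both sides by isomorphisms on $\pi_i$ for $i<q$, and both have trivial $\pi_i$ for $i\geq q$. Now take homotopy colimits.
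\end{proof}

\section{Main Theorems}\label{sec:thms}

\begin{theorem}\label{thm:main}
Let $\Cov$ be a $\delta$-good cover of an $\RR^m$-filtered complex $X$, with $D<\infty$, and let $d=D+m-1$. Then
\[
\dHI(X,\Nrv)\leq\kappa\delta,\qquad\text{where }\kappa=\max(d,1+d/2).
\]
\end{theorem}

\begin{proof}
A $0$-good cover is $\delta$-good for every $\delta>0$, so we may assume $\delta>0$. It is enough to prove $\dHI(X,\Nrv)\leq\kappa\delta+4$ when $\delta$ is an integer, since rescaling $\RR^m$ turns $\delta$ into an arbitrarily large integer. Replace each $U_i^a$ by $U_i^{\lfloor a\rfloor}$. The cover remains $\delta$-good, and $X$ and $\Nrv$ each move by at most $1$. We show that now $\dHI(X,\Nrv)\leq\kappa\delta+2$.

Let $F=\Nrv\times G$, with both factors ordered by reverse inclusion, and put
\[
j(I,e)=(D-\dim I)+(m-1-\dim e),\qquad U(I,e,r)=\Sing U_I^{x_e+r}.
\]
The function $j$ is strictly increasing, with values in $\{0,\ldots,d\}$. The space $U(I,e,r)$ is empty for $r\ll0$, is non-empty for $r\gg0$, and depends on $r$ only through $\lfloor r\rfloor$. So Proposition~\ref{prop:local} applies. We take $c=\delta$ if $d=0$, $c=\delta/2$ if $d=1$, and $c=0$ if $d\geq2$. In each case we obtain a diagram $V$ which is $\kappa\delta$-interleaved with $U$ and has an objectwise weak equivalence $V\to\supp U$.

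For a diagram $W$ on $F\times\RR$, define a diagram on $\RR^m$ by
\[
\overline W(a)=\hocolim_{(I,e)\in F}W(I,e,\ell_a(e)).
\]
Since $\ell_{a+s}=\ell_a+s$, the diagrams $\overline U$ and $\overline V$ are $\kappa\delta$-interleaved. Taking the homotopy colimit over $I$ first and using \eqref{eq:blowup}, we find
\[
\overline U\simeq\Psi X\qquad\text{and}\qquad\overline V\simeq\overline{\supp U}\simeq\Psi\Nrv.
\]
Two applications of Lemma~\ref{lem:lines} complete the proof.
\end{proof}

In the next theorem, $D$ and $\Delta$ may be infinite.

\begin{theorem}\label{thm:homology}
Let $\Cov$ be a homologically $\delta$-good cover of an $\RR^m$-filtered complex $X$, with any coefficients. Then $f:\Hg_n(X)\to\Hg_n(\Nrv)$ is part of a $(0,\min(n+1,D+1,\Delta)\delta)$-interleaving. Moreover, $t^{n\delta}$ kills the cokernel of $f$.
\end{theorem}

\begin{proof}
The kernel of the surjection $\Cg\to A^q$ has homology $\widetilde\Hg_i(U_I)$ in degrees $i>q$, and none in the other degrees. Therefore $\Hg_n(X)\to\Hg_n(\Tot A^q)$ is bijective for $q=n$ and surjective for $q=n-1$. Lemma~\ref{lem:chains} now gives the bound $(n+1)\delta$ and the claim about the cokernel.

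If $\Delta<\infty$, then $\widetilde\Hg_\Delta(U_I)=\Zg_\Delta$. On this module $t^\delta$ is both injective and zero, so the module vanishes. Hence $\Cg\to A^{\Delta-1}$ is a quasi-isomorphism, and Lemma~\ref{lem:chains} gives the bound $\Delta\delta$.

It remains to prove the bound $(D+1)\delta$ for $n>D$. Here $\Hg_n(\Nrv)=0$. By the Mayer--Vietoris spectral sequence, $\Hg_n(X)$ has a filtration whose $D+1$ quotients are subquotients of $\bigoplus_{|I|=p+1}\Hg_{n-p}(U_I)$, $0\leq p\leq D$. Each is killed by $t^\delta$, so $t^{(D+1)\delta}$ kills $\Hg_n(X)$, and the zero maps form the interleaving.
\end{proof}

\begin{corollary}\label{cor:GS}
Let $\Cov$ be an $\eps$-acyclic cover of a $\ZZ$-filtered complex $X$, over a field $\Bbbk$, and let $Q=\min(D,\Delta)<\infty$. Then $\Hg_*(X)$ and $\Hg_*(\Nrv)$ are $\max(2Q,1)\eps$-interleaved.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:acyclic}, Theorem~\ref{thm:homology} applies with $\delta=2\eps$. This settles the case $\Delta\leq D$, so let $Q=D$. It also settles the degrees $n<D$. For $n\geq D$, the kernel of $f$ is killed by $t^{2(D+1)\eps}$ and so is $(D+1)\eps$-interleaved with $0$. Since $D+1\leq\max(2D,1)$, this settles the degrees $n>D$.

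For $n=D$, the module $\im f\subseteq\Hg_D(\Nrv)$ is a submodule of the free graded $\Bbbk[t]$-module of $D$-chains of $\Nrv$. It is therefore projective, and $\Hg_D(X)\cong\ker f\oplus\im f$. As $t^{2D\eps}$ maps $\Hg_D(\Nrv)$ into $\im f$, these two modules are $2D\eps$-interleaved. Take the direct sum with the interleaving of $\ker f$ and $0$.
\end{proof}

For a fixed Postnikov section there is a bound which involves neither $m$ nor $D$.

\begin{theorem}\label{thm:types}
Suppose that every $U_I^a\to U_I^{a+\delta}$ is trivial on $\pi_q$ for $0\leq q\leq n$ and all base points. Then $P_nX$ and $P_n\Nrv$ are $(0,(n+1)\delta)$-homotopy interleaved. If in addition the homotopy groups of all $U_I^a$ vanish above degree $n$, the same holds for $X$ and $\Nrv$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:postnikov} and \eqref{eq:blowup}, the diagrams $X'=\hocolim_IP_nU_I$ and $\Nrv$ are $(0,(n+1)\delta)$-homotopy interleaved. The map $\hocolim_IU_I\to X'$ is objectwise $(n+1)$-connected, so $P_nX\simeq P_nX'$. The functor $P_n\Sing|\cdot|$ preserves weak equivalences and interleavings, which proves the first claim. Under the additional hypothesis, $X\simeq X'$.
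\end{proof}

\section{Lower Bounds}\label{sec:lower}

The first example shows that the constant in Theorem~\ref{thm:main} is at least $d$, and it also treats homology. The second shows that the constant is at least $1+d/2$ when $d\leq1$. Together they prove optimality for all $D$ and $m$. The third shows that there is no bound in terms of $\Delta$.

\subsection{First Example}
For $m=1$ this is a variant of the first example of \cite{GS}. Let $\delta>0$ and $d=D+m-1\geq1$, and fix $L>d\delta$. Let $\Sigma=\partial\triangle^{D+1}$, let $\triangle$ be the simplex with vertices $1,\ldots,m$, and let $\one_\tau\in\RR^m$ be the indicator vector of a face $\tau$ of $\triangle$. Filter $X=\Sigma\times\triangle$ by
\[
\sigma\times\tau\subseteq X^a\iff a\geq L\one_\tau+(\dim\sigma+\dim\tau)\delta.
\]
Cover $X$ by the products of the facets of $\Sigma$ with $\triangle$, with the induced filtrations. Then $\Nrv^a=\partial\triangle^{D+1}$ if $a\geq L\one_{\{i\}}$ for some $i$, and $\Nrv^a$ is empty otherwise.

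\begin{proposition}\label{prop:first}
This cover is $\delta$-good, and $\dHI(X,\Nrv)\geq d\delta$. If $m\leq2$, then $\Hg_D(X)$ and $\Hg_D(\Nrv)$, with any non-zero coefficients, are not $\eta$-interleaved for any $\eta<d\delta$.
\end{proposition}

\begin{proof}
A non-empty $U_I^a$ has the form $(\sigma_I\times\triangle)\cap X^a$ for a face $\sigma_I$ of $\Sigma$. Choose a vertex $v$ of $\sigma_I$ and an index $i$ for which $a_i$ is largest. To a $k$-cell $\sigma\times\tau$ of $U_I^a$, assign the $(k+1)$-skeleton of $(\sigma\cup\{v\})\times(\tau\cup\{i\})$. This complex is $k$-connected, lies in $U_I^{a+\delta}$, and contains the complexes assigned to the faces of the cell. So a homotopy from the inclusion to the constant map at $(v,i)$ can be built cell by cell inside these complexes.

Let $0\leq\eta<d\delta$ and $k=\lfloor\eta/\delta\rfloor<d$. Since $\eta<L$, the complex $X^{L\one_\tau+\eta}$ is the $k$-skeleton of $\Sigma\times\tau$. For a diagram $Z$, let $\Theta Z(r)$ be the $d$-th relative integral homology group of the map
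\[
\hocolim_{\emptyset\neq\tau\subsetneq\triangle}Z(L\one_\tau+r)\longrightarrow Z(L\one_\triangle+r).
\]
The functor $\Theta$ turns homotopy interleavings into interleavings. For $r\geq0$, the module $\Theta\Nrv$ is constant, with value $\Hg_d(S^D\times\triangle,S^D\times\partial\triangle)\neq0$. On the other hand,
\[
\Theta X(\eta)=\Hg_d\big(\sk_k(\Sigma\times\triangle),\,\sk_k(\Sigma\times\partial\triangle)\big)=0.
\]
So $X$ and $\Nrv$ are not $\eta$-homotopy interleaved.

For $m=1$ we have $\Theta Z(r)=\Hg_D(Z(L+r))$, and the same computation, with any coefficients, proves the last claim. For $m=2$, take a non-zero class in $\Hg_D(\partial\triangle^{D+1})$. An $\eta$-interleaving sends its copies at $(L,0)$ and $(0,L)$ to classes of cycles in $\Sigma\times\{1\}$ and $\Sigma\times\{2\}$, which become homologous in $\sk_k(\Sigma\times\triangle)$. As $k\leq D$, the cycles are equal, and as their supports are disjoint, they are zero. But $t^{2\eta}$ does not kill the class, a contradiction.
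\end{proof}

Here $\Delta=D$ for $m=1$, and $\Delta=D+1$ for $m=2$. We may add parameters on which nothing depends. So for every $m\geq2$, and any given upper bounds on the two dimensions, the constant $\min(D+1,\Delta)$ of Theorem~\ref{thm:homology} is optimal. For $m=1$, $\delta=2\eps$ and integral $L$, each $\Hg_*(U_I)$ is the sum of the homology of a point and a module killed by $t^{2\eps}$. So the cover is $\eps$-acyclic, and Corollary~\ref{cor:GS} is optimal for $Q\geq1$. For $Q=0$, use the one-element cover of an edge that appears $2\eps$ after its endpoints.

\subsection{Second Example}
Three cases remain, namely $(D,m)=(0,1)$, $(1,1)$ and $(0,2)$. We construct chain complexes whose structure maps are null-homotopic, but cannot be made so naturally until much later. Fix an integer $n\geq2$. For $a\in\ZZ$, define abelian groups
\[
W(a)=\ZZ,\qquad E(a)=\ZZ\oplus B(a),\qquad B(a)=\begin{cases}\ZZ/2^{n-a};&1\leq a\leq n,\\0;&\text{otherwise.}\end{cases}
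\]
On $W$, the map $t$ from $a$ to $a+1$ is multiplication by $2$. On $E$, it is $t(x,0)=(2x,x)$ if $a=0$, and $t(x,y)=(2x,y)$ otherwise, where the second entry is reduced to $B(a+1)$. For an integer $\alpha\geq0$, let $M_\alpha$ be the complex $E\to W$, placed in degrees $4$ and $3$, with $\partial(x,y)=2^\alpha x$.

\begin{lemma}\label{lem:M}
Each map $t^n:M_n(a)\to M_n(a+n)$ is chain homotopic to zero. On the other hand, let $s\geq0$ be an integer, and regard $t^s:M_\alpha(a)\to M_\alpha(a+s)$ as a morphism of complexes of diagrams indexed by the integers $a\in[-s,n-s]$. If it is zero in the derived category, then $s\geq\alpha+n-1$.
\end{lemma}

\begin{proof}
On $E(a)$ we have $t^n(x,y)=(2^nx,0)$. Indeed, $B(a+n)$ vanishes unless $-n<a\leq0$, and then the second entry is $2^{-a}x=0$ in $\ZZ/2^{-a}$. So $x\mapsto(x,0)$ is a null-homotopy.

For the second claim, use the exact triangle $E\to W\to M_\alpha[-3]$. The hypothesis implies that $t^s$ on $W$ lifts through $\partial$ in the derived category. As $W$ and $E$ are concentrated in one degree, the lift is an actual natural map $W(a)\to E(a+s)$. Hence $r=s-\alpha\geq0$, and the lift sends $1$ to elements $(2^r,y_b)\in E(b)$, where $b=a+s$ runs from $0$ to $n$. Naturality says that
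\[
2^r\equiv2y_1\pmod{2^{n-1}}\qquad\text{and}\qquad y_b\equiv2y_{b+1}\pmod{2^{n-b-1}}\quad\text{for }1\leq b<n.
\]
By downward induction from $b=n-1$, we get $y_b\equiv0\pmod{2^{n-b-1}}$. So $2^{n-1}$ divides $2^r$.
\end{proof}

The identity of $E$ and multiplication by $2^n$ on $W$ define an injection $M_n\to M_{2n}$. Let $A$ be its mapping cone, shifted down by one degree. Then $A$ lives in degrees $2$ to $4$, its only homology is $W/2^n$ in degree $2$, and there is a map $A\to M_n$ whose cone is quasi-isomorphic to $M_{2n}$.

Let $\Gamma$ be the Dold--Kan functor from chain complexes to simplicial abelian groups. On $\Gamma M_n$, each map $t^n$ is null-homotopic by Lemma~\ref{lem:M}. The same holds on $\Gamma A$, since each $\Gamma A(a)$ is a $K(\ZZ/2^n,2)$ and $t^n$ is zero on $\pi_2$. Put $L=3n$. We turn a diagram $Y$ on $\ZZ^m$ into the filtered complex
\[
\widehat Y^a=\Big|\hocolim_{(-L,\ldots,-L)\leq z\leq a}Y(z)\Big|,
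\]
which is naturally equivalent to $Y(\lfloor a\rfloor)$ for $a\geq(-L,\ldots,-L)$ and is empty otherwise. The three covers are as follows.
\begin{itemize}
\item For $(D,m)=(0,1)$, let $X=\widehat{\Gamma M_n}$, covered by itself.
\item For $(D,m)=(1,1)$, let $X$ be the mapping cone of $\widehat{\Gamma A}\to\widehat{\Gamma M_n}$, taken to be empty before time $-L$. Cover it by the mapping cylinder and the cone on $\widehat{\Gamma A}$, which meet in $\widehat{\Gamma A}$.
\item For $(D,m)=(0,2)$, let $Y(x,y)$ be $\Gamma A(y)$ for $x\leq L$ and $\Gamma M_n(y)$ for $x>L$. Let $X=\widehat Y$, covered by itself.
\end{itemize}
Each cover is $n$-good, and $\Nrv^a$ is contractible for $a\geq(-L,\ldots,-L)$.

\begin{proposition}\label{prop:second}
In each of the three cases, $\dHI(X,\Nrv)\geq(1+d/2)n-1$.
\end{proposition}

\begin{proof}
Write $\widetilde\Cg$ for reduced normalized integral chains, and $\tau_{\leq4}$ for the truncation that discards homology above degree $4$. For a chain complex $M$, the counit of the adjunction between simplicial sets and simplicial abelian groups gives a natural map $\widetilde\Cg\,\Gamma M\to M$, which on homology is left inverse to the Hurewicz map. If $\Gamma M$ is $(k-1)$-connected with $k\geq2$, the Hurewicz map is onto in degrees at most $k+1$, so the counit is a homology isomorphism in these degrees. We use this with $k=2$ for $A$ and with $k=3$ for $M_n$. Since the counit is onto on homology in every degree, the five lemma gives
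\[
\tau_{\leq4}\widetilde\Cg\,\Gamma M_n\simeq M_n\qquad\text{and}\qquad\tau_{\leq4}\cone(\widetilde\Cg\,\Gamma A\to\widetilde\Cg\,\Gamma M_n)\simeq M_{2n}.
\]
For a diagram $Z$ and an integer $y\geq-L$, put
\[
\Xi Z(y)=\begin{cases}\tau_{\leq4}\widetilde\Cg Z(y);&m=1,\\ \tau_{\leq4}\cone\big(\widetilde\Cg Z(y,y)\to\widetilde\Cg Z(y+3L,y)\big);&m=2.\end{cases}
\]
In all three cases, $\Xi X$ is quasi-isomorphic to $M_{(d+1)n}$ as a diagram on $[-L,L]$.

Suppose that $X$ and $\Nrv$ are $\eta$-homotopy interleaved, and let $s=\lceil2\eta\rceil$. After replacing $X$ by a weakly equivalent diagram, $t^s$ factors naturally through a diagram that is weakly contractible at all $a\geq(-L,\ldots,-L)$. So $t^s$ on $\Xi X$ is zero in the derived category. If $s\leq L$, Lemma~\ref{lem:M} gives $s\geq(d+2)n-1$. If $s>L$, this inequality holds anyway. Hence $2\eta>(d+2)n-2$.
\end{proof}

Letting $n\to\infty$ completes the proof of Result~\ref{res:main}.

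\begin{remark}
Let $d_{HC}$ be the interleaving distance between functors from $\RR$ to the homotopy category of spaces. Lanari and Scoccola \cite{LS} prove that $\dHI\leq2d_{HC}$, and that no factor below $3/2$ is possible. In the case $(D,m)=(0,1)$ above, $d_{HC}(X,\Nrv)\leq n/2$ and $\dHI(X,\Nrv)\geq n-1$. So the factor $2$ is optimal.
\end{remark}

\subsection{Third Example}

\begin{theorem}\label{thm:nodelta}
For every integer $k\geq1$ there is a finite $\ZZ$-filtered CW complex $X$ of dimension at most $3$, with a finite $1$-good cover, such that $\dHI(X,\Nrv)\geq k/2$.
\end{theorem}

The idea comes from cell-like maps that raise dimension. Lemmas~\ref{lem:T} and~\ref{lem:EW} adapt the Edwards--Walsh resolution \cite{Walsh} and the argument of Dydak and Walsh \cite{DW}, and we include proofs of the forms we need. They rely on Miller's theorem \cite[Theorem A]{Miller}: if $\pi$ is a locally finite group and $Y$ is a connected finite-dimensional CW complex, then the space of based maps $\Map_*(B\pi,Y)$ is weakly contractible.

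\begin{lemma}\label{lem:T}
There is a $3$-connected space $T$ with finite homotopy groups and $\pi_4T\neq0$, such that $\Map_*(K(\ZZ^r,2),T)$ is weakly contractible for all $r\geq0$.
\end{lemma}

\begin{proof}
Let $T=\Map_*(\RR P^2,S^6)$. This is the homotopy fibre of a self-map of $\Omega S^6$ which induces multiplication by $2$ on homotopy groups, and the claims about $\pi_*T$ follow. For $\pi=(\QQ/\ZZ)^r$, the space $\Map_*(B\pi,T)=\Map_*(\RR P^2,\Map_*(B\pi,S^6))$ is weakly contractible by Miller's theorem. The Bockstein map $B\pi\to K(\ZZ^r,2)$ has fibre $K(\QQ^r,1)$, so it is an isomorphism on cohomology with finite coefficients. By obstruction theory, it induces a weak equivalence on $\Map_*(-,T)$.
\end{proof}

We identify a simplex with its closure and write $P^{(i)}$ for the $i$-skeleton of $P$. Let $f$ be an inclusion-preserving function from the simplices of $P'$ to those of $P$. A map to $P$, defined on a subcomplex of $P'$, is \emph{carried by $f$} if it sends each simplex $\nu$ into $f(\nu)$. A map is \emph{essential} if it is not null-homotopic.

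\begin{lemma}\label{lem:EW}
Let $P$ be a finite simplicial complex and $u:P\to T$ an essential map. Then there are a finite simplicial complex $P'$, a function $f$ as above, and maps $\omega:P'\to P$ and $g:P'^{(3)}\to P^{(2)}$ carried by $f$, such that $g$ is cellular and $u\omega$ is essential.
\end{lemma}

\begin{proof}
We define countable simplicial complexes $E_\sigma$ for the simplices $\sigma$ of $P$, by induction on dimension. If $\dim\sigma\leq2$, let $E_\sigma=\sigma$. Otherwise, start from $E_{\partial\sigma}=\bigcup_{\tau\subsetneq\sigma}E_\tau$ and kill all homotopy groups above degree $2$, by attaching simplicial mapping cones of maps from spheres of dimension at least $3$. We use new vertices for each $\sigma$, so that $E_\sigma\cap E_\tau=E_{\sigma\cap\tau}$ in $E=\bigcup_\sigma E_\sigma$. The pair $(E_\sigma,\sigma^{(2)})$ is $3$-connected, and so $E_\sigma$ is a $K(\ZZ^r,2)$ for some $r\geq0$.

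Since simplices are contractible, there is a map $\omega:E\to P$ with $\omega(E_\sigma)\subseteq\sigma$. By Lemma~\ref{lem:T}, each $\Map(\sigma,T)\to\Map(E_\sigma,T)$ is a weak equivalence. The functor $\Map(-,T)$ takes unions of two subcomplexes to homotopy pullbacks. So, by induction on the number of simplices, $\Map(P,T)\to\Map(E,T)$ is a weak equivalence, and $u\omega$ is essential. Write $E$ as an increasing union of finite subcomplexes $E_i$. The groups $\pi_1\Map(E_i,T)$ are finite, so the $\lim^1$ term in the Milnor sequence vanishes. Hence $u\omega$ is essential on some $P'=E_i$.

Let $f(\nu)$ be the smallest $\sigma$ with $\nu\subseteq E_\sigma$. The pair $(E_\sigma,\sigma^{(\min(i,2))})$ is $i$-connected for $i\leq3$. So we can deform the inclusion $P'^{(3)}\to E$, one skeleton at a time, keeping each $i$-simplex $\nu$ inside $E_{f(\nu)}$ and moving it into $f(\nu)^{(\min(i,2))}$. The resulting map is $g$.
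\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodelta}]
Start with $P_k=\partial\triangle^5$ and an essential map $P_k\to T$. Applying Lemma~\ref{lem:EW} repeatedly gives complexes $P_{k-1},\ldots,P_0$, with maps $f,\omega,g$ from each $P_i$ to $P_{i+1}$, such that the composite $\omega^k:P_0\to P_k$ is essential. Let $P_{k+1}$ be a point, with the constant maps to it. For $0\leq i\leq k+1$, let $X^i$ be the mapping telescope of
\[
P_0^{(2)}\overset g\longrightarrow P_1^{(2)}\overset g\longrightarrow\cdots\overset g\longrightarrow P_i^{(2)}.
\]
This is a finite complex of dimension at most $3$. The filtration and its cover are taken to be empty before time $0$ and constant from time $k+1$ on.

For a simplex $\rho$ of $P_i$, let $X^i(\rho)\subseteq X^i$ be the telescope of the $2$-skeleta of the subcomplexes $\{\nu\in P_l\mid f^{i-l}(\nu)\subseteq\rho\}$, $0\leq l\leq i$. It deformation retracts to $\rho^{(2)}$, and
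\[
X^i(\rho)\cap X^i(\rho')=X^i(\rho\cap\rho'),\qquad X^i(\rho)\subseteq X^{i+1}(f(\rho)),
\]
where $X^i(\emptyset)=\emptyset$. Index the cover by the simplices of all the $P_l$. For $\lambda\in P_l$, put $U_\lambda^i=X^i(f^{i-l}(\lambda))$ if $i\geq l$, and $U_\lambda^i=\emptyset$ otherwise. A non-empty $U_I^i$ is then $X^i(\rho_I^i)$, where $\rho_I^i$ is the intersection of the images in $P_i$ of the members of $I$. We have $f(\rho_I^i)\subseteq\rho_I^{i+1}$. Up to homotopy, the inclusion $U_I^i\to U_I^{i+1}$ is the map $g:(\rho_I^i)^{(2)}\to(\rho_I^{i+1})^{(2)}$. It extends over the $2$-connected complex $(\rho_I^i)^{(3)}$, so it is null-homotopic. Thus the cover is $1$-good.

The function $I\mapsto\rho_I^i$ is an order-reversing map between the face posets of $\Nrv^i$ and $P_i$. For each simplex $\nu$ of $P_i$, the set $\{I\mid\rho_I^i\supseteq\nu\}$ consists of all faces of one non-empty simplex. By Quillen's Theorem A \cite{Quillen}, we obtain a homotopy equivalence $\Nrv^i\simeq P_i$. Since $f(\rho_I^i)\subseteq\rho_I^{i+1}$, the inclusion $\Nrv^i\to\Nrv^{i+1}$ corresponds, up to homotopy, to the map that $f$ induces on barycentric subdivisions. That map is carried by $f$, and hence is homotopic to $\omega$. So $\Nrv^0\to\Nrv^k\simeq S^4$ is essential.

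An $\eta$-homotopy interleaving with $2\eta\leq k$ would factor this map, up to homotopy, through $X^\eta$. This is impossible, as every map from a three-dimensional complex to $S^4$ is null-homotopic.
\end{proof}

\section{Discussion}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:types} use the cell structure of $X$ only through \eqref{eq:blowup}. They therefore apply to every class of covers for which \eqref{eq:blowup} holds, for instance to open covers of paracompact spaces \cite[Proposition 4G.2]{Hatcher}.

The optimal constant in terms of $D$ and $m$ is now known, but one case of the dependence on $\Delta$ is not settled here. For a $\delta$-good cover, each $U_I^a$ with $I\in\Nrv$ is a subcomplex of the contractible complex $\bigcup_aU_I^a$. If $\Delta\leq1$, it is a forest, and Theorem~\ref{thm:types} gives $\dHI(X,\Nrv)\leq\delta$. If $\Delta\geq3$, there is no bound by Theorem~\ref{thm:nodelta}. If $\Delta=2$, Whitehead's asphericity conjecture would make the components of $U_I^a$ aspherical, and Theorem~\ref{thm:types} would give the bound $2\delta$. We do not have an unconditional bound in this case.

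\end{document}
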